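\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Very weak solutions without monotonicity]{Very weak solutions to elliptic problems with $p$-growth: existence from a priori bounds and without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for $\dv S(x,\nabla u)=\dv|f|^{p-2}f$, where $S$ is coercive with growth $p-1$, and $f\in L^q$ with $\max\{1,p-1\}<q\le p$. For scalar equations we prove that an a priori bound in $W^{1,q}$, at this one exponent, implies existence. No monotonicity is assumed. The same implication holds for monotone systems. In particular, for scalar equations the existence theorem of Bul\'{\i}\v{c}ek and Schwarzacher holds under coercivity and growth alone, and for $p=2$ on a square we obtain the optimal range of $q$. For systems of two equations monotonicity cannot be omitted.
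\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded open set and let $p\in(1,\infty)$. Given a Carath\'eodory map $S:\Omega\times\R^{d\times N}\to\R^{d\times N}$, we look for a distributional solution $u:\Omega\to\R^N$ of
\begin{equation}\label{EQ}
\dv S(\cdot,\nabla u)=\dv|f|^{p-2}f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
The usual assumptions, with constants $C_1,C_2>0$ and $C_3\ge0$, are
\begin{align}
S(x,a)\cdot a&\ge C_1|a|^p-C_3&&\text{(coercivity)},\label{A1}\\
|S(x,a)|&\le C_2|a|^{p-1}+C_3^{(p-1)/p}&&\text{(growth)},\label{A2}\\
(S(x,a)-S(x,a'))\cdot(a-a')&\ge0&&\text{(monotonicity)}.\label{A3}
\end{align}
Bul\'{\i}\v{c}ek and Schwarzacher \cite{BS} proved the following. If $\Omega$ is Lipschitz, \eqref{A1}--\eqref{A3} hold and $q\le p$ is close to $p$, then for every $f\in L^q$ there is a solution $u\in W^{1,q}_0$ with
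\begin{equation}\label{apri}
\|\nabla u\|_q\le c\|f\|_q+c' .
\end{equation}
Their passage to the limit needs two things beyond \eqref{apri}. One is monotonicity.\footnote{The statement of \cite[Theorem 1.2]{BS} lists only coercivity and growth, but its proof uses \eqref{A3}.} The other is a weighted $L^p$ estimate, which they prove for $q$ near $p$. This leads to the following question.

\smallskip
{\em Q: Does an a priori bound in $W^{1,q}$ by itself produce a solution, for any $q$, and whether or not $S$ is monotone?}

\smallskip
For scalar equations the answer is yes. A first consequence is that \eqref{A3} can be deleted from the theorem above.

\begin{theorem}\label{T1}
Let $\Omega$ be a bounded Lipschitz domain, let $N=1$ and let $S$ satisfy \eqref{A1} and \eqref{A2}. There is $\epsilon=\epsilon(C_1,C_2,d,p,\Omega)>0$ such that for all $q\in[p-\epsilon,p]$ and all $f\in L^q(\Omega;\R^d)$ the problem \eqref{EQ} has a distributional solution $u\in W^{1,q}_0(\Omega)$ satisfying \eqref{apri}.
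\end{theorem}

Thus the equation may be hyperbolic or of mixed type on large sets of gradients, and $S$ may be nowhere differentiable.

We recall the earlier work. Estimates slightly below $p$ go back to Iwaniec \cite{Iw}, Iwaniec and Sbordone \cite{IS} and Lewis \cite{Le}; see \cite{SS} for Orlicz growth. For $p=2$ and monotone maps that are asymptotically linear, existence for all $q\in(1,\infty)$ is proved in \cite{BDS}. The result of \cite{BS} is extended to locally integrable data, for systems with absorption, in \cite{AM}. These existence proofs use monotonicity and the weighted div--curl lemma of \cite{BDS}. For the $p$-Laplacian with $p\ne2$ and $q$ near $\max\{1,p-1\}$, Colombo and Tione \cite{CT} constructed solutions of infinite energy, and Schikorra \cite{Sch} showed that \eqref{apri} fails for weak solutions. For $q=p$, condition \eqref{A3} can be replaced by weaker forms of monotonicity, see \cite{Hu}. For non-monotone fluxes with additional structure, convex integration gives Lipschitz solutions for suitable data, see \cite{KY,LY} and the references there.

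Our main result covers all exponents $q\in(\max\{1,p-1\},p]$ and all bounded open sets. Its hypothesis is an unweighted bound for smooth approximate solutions of the one problem to be solved.

\begin{theorem}\label{T2}
Let $\Omega$ be a bounded open set and let $S$ satisfy \eqref{A1} and \eqref{A2}. If $N\ge2$, assume also \eqref{A3}. Let $\max\{1,p-1\}<q\le p$ and $f\in L^q(\Omega;\R^{d\times N})$. Suppose there are $\delta_0,R>0$ such that $\|\nabla u\|_q\le R$ whenever $u\in C_c^\infty(\Omega;\R^N)$ satisfies
\begin{equation}\label{pert}
\dv S(\cdot,\nabla u+g)=\dv\big(|f|^{p-2}f+G\big)
\end{equation}
with $\|g\|_q+\|G\|_{q/(p-1)}<\delta_0$. Then \eqref{EQ} has a distributional solution $u\in W_0^{1,q}(\Omega;\R^N)$.
\end{theorem}

For $q=p$ the bound always holds. For linear $S$ it says that the operator is an isomorphism from $W_0^{1,q}$ onto $W^{-1,q}$. Under a mild continuity condition the perturbation $g$ can be disregarded.

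\begin{corollary}\label{C1}
Let $\Omega$ be a bounded Lipschitz domain, and let $S$, $N$ and $q$ be as in Theorem~\ref{T2}. Assume that for each $\eta>0$
\[
|S(x,a+a')-S(x,a)|\le\eta|a|^{p-1}+C_\eta(1+|a'|^{p-1}).
\]
If \eqref{apri} holds for all weak solutions $u\in W^{1,p}_0$ with $f\in L^p$, then \eqref{EQ} is solvable in $W^{1,q}_0$ for every $f\in L^q$.
\end{corollary}

This applies to the $p$-Laplace system at every exponent at which \eqref{apri} holds. By linear theory it also applies, for all $q\in(1,2]$, to scalar maps $S(x,a)=A(x)a+o(|a|)$ (uniformly in $x$) with $A\in C(\overline\Omega)$ elliptic and $\partial\Omega\in C^1$. We do not determine the range of the a priori bound in general. In the plane it is known from \cite{AIS}, and we obtain a sharp result.

\begin{corollary}\label{C2}
Let $d=p=2$, $N=1$, $K>1$ and $q\in(1,2]$, and let $\Omega$ be a square. The problem \eqref{EQ} is solvable in $W_0^{1,q}$ for all $f\in L^q$ and all Carath\'eodory maps with
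\[
|a|^2+|S(x,a)|^2\le(K+K^{-1})\,S(x,a)\cdot a+C_3
\]
if and only if $q>2K/(K+1)$.
\end{corollary}

Finally, the distinction between $N=1$ and $N\ge2$ in Theorem~\ref{T2} is necessary, already for $q=p$.

\begin{theorem}\label{T3}
Let $\Omega$ be the unit ball, $d,N\ge2$ and $p\in(1,\infty)$. There is a continuous $S$ satisfying \eqref{A1} and \eqref{A2} for which \eqref{EQ} with $f=0$ has no solution in $W_0^{1,p}(\Omega;\R^N)$.
\end{theorem}

The paper is organized as follows. Section~\ref{s2} fixes the notation. In Section~\ref{s3} we find maximal monotone graphs inside the lamination hull of the graph of $S$. In Section~\ref{s4} we show that the a priori bound forces a div--curl identity, which settles the monotone case. Section~\ref{s5} constructs a part of the hull that is stable under perturbation. In Section~\ref{s6} we alternate between adding oscillations and solving monotone problems, and prove existence. Section~\ref{s7} contains the counterexample.

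\section{Preliminary}\label{s2}

We write $m=\max\{1,p-1\}$ and $F=|f|^{p-2}f$. Constants $c,C>0$ may change from line to line. For $z=(a,b)\in\R^{d\times N}\times\R^{d\times N}$ put
\[
Q(z)=a\cdot b,\qquad [z]=|a|+|b|^{1/(p-1)}.
\]
Indices and accents pass to the components, so that $\hat z=(\hat a,\hat b)$. Let $\LL^q=L^q\times L^{q/(p-1)}$, with norm $\|z\|=\|a\|_q+\|b\|_{q/(p-1)}$. Let $s$ be the exponent conjugate to $q/m$. Then $s\ge2$ and $L^s\subset\LL^q\subset L^{s'}$.

A pair $z=(\nabla u,b)\in\LL^q$ is \emph{admissible} if $u\in W_0^{1,q}$ and $\dv(b-F)=0$. We have to find an admissible pair with values in the graph $\Gamma_x$ of $S(x,\cdot)$. For an open set $U$, let $\cZ(U)$ consist of the pairs $(\nabla w,\sigma)$ with $w,\sigma\in C_c^\infty(U)$ and $\dv\sigma=0$.

The hypotheses of Theorem~\ref{T2} are in force until its proof is complete. By density of $C_c^\infty$ and \eqref{A2} there is $R_0$ such that
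\begin{equation}\label{B}
z\text{ admissible},\quad k(x)\in\Gamma_x\text{ a.e.},\quad\|z-k\|<\delta_0\quad\Longrightarrow\quad\|z\|\le R_0 .
\end{equation}

By \eqref{A1} and \eqref{A2}, all $\Gamma_x$ lie in a set
\[
\cC=\{(a,b):\ a\cdot b\ge c_0(|a|^p+|b|^{p'})-c_1\},\qquad c_0,c_1>0 .
\]
On $\cC$ we have $|b|\le C(1+|a|)^{p-1}$, and Young's inequality gives
\begin{equation}\label{coer}
Q(k-z)\ge c\big([k]^p+[k-z]^p\big)-C(1+[z]^p)\qquad\text{for }k\in\cC\text{ and all }z.
\end{equation}
For fixed $a$ and $e\neq0$ it also follows that
\begin{equation}\label{line}
(a+te,b)\in\cC,\quad t\to\pm\infty\quad\Longrightarrow\quad b\cdot e\to\pm\infty .
\end{equation}

A set $M$ is \emph{monotone} if $Q(k-k')\ge0$ for all $k,k'\in M$. We use two facts due to Minty \cite{Mi}. First, the maximal monotone sets are the sets $\{(y+\Phi(y),y-\Phi(y)):y\in\R^{d\times N}\}$ with $\Phi$ a $1$-Lipschitz map. We call a family $M_x$ of such sets measurable if $\Phi(x,y)$ is measurable in $x$. Second, if $T$ is continuous and $Q(k-z)\ge0$ for all $k$ in its graph, then $z$ lies in the graph. This is \emph{Minty's trick}, and it does not need $T$ to be monotone.

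The next lemma is a case of \cite[Theorem 2.7]{CDD}; see also \cite{FMT}. For $N\ge2$ we use it only for $M_x=\Gamma_x$, where it is the Minty--Browder theorem.

\begin{lemma}\label{energy}
Let $M_x\subset\cC$ be a measurable family of maximal monotone sets, and let $e$ and $F_0$ be bounded and measurable. Then there are $u\in W_0^{1,p}$ and $b\in L^{p'}$ with $\dv(b-F_0)=0$ and $(\nabla u,b)\in M_x+e(x)$ a.e.
\end{lemma}

Measurable choices are made with Aumann's theorem \cite[Theorem III.22]{CV}: if $X$ is a Polish space, a product measurable subset of $\Omega\times X$ with nonempty sections has a Lebesgue measurable selection. We also use the basic properties of Young measures, for which we refer to \cite{FM}.

\section{Laminates and monotone graphs}\label{s3}

In this section $N=1$. A segment is \emph{null} if $Q$ vanishes on the difference of its endpoints. A set is \emph{null-convex} if it contains each null segment whose endpoints it contains. A function is null-convex if it is convex on null segments. Since $Q(\cdot-z)$ is affine on null segments, $\cC$ is null-convex. The fibres $X(a)=\{b:(a,b)\in X\}$ of a null-convex set $X$ are convex.

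\begin{lemma}\label{select}
Let $X\subset\cC$ be closed and null-convex, with $X(a)\neq\emptyset$ for all $a$. Then $X$ contains a maximal monotone set.
\end{lemma}

\begin{proof}
The fibres are compact, so Zorn's lemma gives a minimal set $M\subset X$ with the same three properties. Let $z_0\in M$, $|e|=1$ and $t>0$. We claim that some $b\in M(a_0+te)$ has $b\cdot e\ge b_0\cdot e$.

Suppose not. Consider the set of $\tau\ge t$ for which $M(a_0+\tau e)$ meets $\{b\cdot e\le b_0\cdot e\}$, and the corresponding set for the opposite inequality. Both are closed, and they cover $[t,\infty)$. The first contains $t$, and the second is nonempty by \eqref{line}. So they have a common point $\tau$. By convexity there is $b\in M(a_0+\tau e)$ with $b\cdot e=b_0\cdot e$. The segment from $z_0$ to $(a_0+\tau e,b)$ is null and passes over $a_0+te$, a contradiction.

Thus $M\cap\{Q(\cdot-z_0)\ge0\}$ has nonempty fibres, and by minimality it equals $M$. Hence $M$ is monotone.

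Finally let $Q(k-z)\ge0$ for all $k\in M$. Take $k$ over $a+te$ and let $t\downarrow0$. For every $e$ we get $b'\in M(a)$ with $b'\cdot e\ge b\cdot e$. As $M(a)$ is closed and convex, $z\in M$.
\end{proof}

Let $\cN$ be the class of \emph{laminates} with mean zero (cf.\ \cite{MS}). These are the finite sums $\nu=\sum\lambda_i\delta_{\zeta_i}$ obtained from $\delta_0$ by repeatedly splitting a term into two, along a null segment and with the same barycentre. They satisfy $\int Q\,d\nu=0$. We fix a countable $\cN_0\subset\cN$ that is dense with respect to weights and positions, for each number of terms.

\begin{lemma}\label{realize}
Let $k\in\LL^q$, and let $\nu_x\in\cN$ be constant on each cell of a countable measurable partition of $\Omega$. Assume that $k(x)+\supp\nu_x$ lies within distance $1$ of $\cC$. Then for each $r>0$ there are a function $\zeta$, whose normalized distribution on each cell is $\nu_x$, and a pair $\omega$ in the $\LL^q$-closure of $\cZ(\Omega)$, such that
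\[
\|\zeta-\omega\|_s<r,\qquad\int_\Omega[\zeta]^q\le C\int_\Omega(1+[k]^q).
\]
\end{lemma}

\begin{proof}
Consider first one splitting, in a direction $(\alpha,\beta)$ with $\alpha\cdot\beta=0$, on a measurable set $E$. As $d\ge2$, there is a unit vector $n\perp\beta$ with $\alpha\in\R n$. Let $\vartheta$ be the periodic two-valued function of mean zero that describes the splitting. Approximate $\chi_E$ in $L^s$ by $\varphi\in C_c^\infty(\Omega)$, and $\vartheta$ by $\Theta'$ with $\Theta$ smooth and periodic. Put $\psi_j=j^{-1}\varphi\,\Theta(jn\cdot x)$. The pairs
\[
\big((\alpha\cdot n)\nabla\psi_j,\ (\beta\otimes n-n\otimes\beta)\nabla\psi_j\big)\in\cZ(\Omega)
\]
show that the $L^s$-distance of $\chi_E\,\vartheta(jn\cdot x)(\alpha,\beta)$ from $\cZ(\Omega)$ tends to zero. The proportions of the two values in $E$ converge to the prescribed ones, and we make them exact by a change on a small set.

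By induction over the splittings we get, for the $i$-th cell $E_i$, the function $\zeta\chi_{E_i}$ and $\omega_i\in\cZ(\Omega)$ with $\|\zeta\chi_{E_i}-\omega_i\|_s<2^{-i}r$. By \eqref{coer} and $\int Q\,d\nu_x=0$ we have $\int[\cdot]^p\,d\nu_x\le C(1+[k(x)]^p)$. Jensen's inequality gives the bound on $\zeta$. Hence $\omega=\sum\omega_i$ converges in $\LL^q$.
\end{proof}

Let $H_x$ be the set of $z\in\cC$ such that for every $r>0$ there is $\nu\in\cN$ with $\dist(z+\zeta,\Gamma_x)<r$ for all $\zeta\in\supp\nu$. One may take $\nu\in\cN_0$. The set $H_x$ is closed and null-convex, and it contains $\Gamma_x$.

\begin{lemma}\label{bound}
After enlarging $R_0$, the implication \eqref{B} holds with $H_x$ in place of $\Gamma_x$.
\end{lemma}

\begin{proof}
For small $r$ let $\nu_x$ be the first element of $\cN_0$ that serves for $k(x)$ and $r$. Apply Lemma~\ref{realize} with cells on which $k$ varies by at most $1$. The pair $z+\omega$ is admissible, and it is within $\|z-k\|+Cr<\delta_0$ of a selection of $\Gamma_x$. By \eqref{B}, $\|k+\zeta\|\le C$. Averaging over the cells gives $\|k\|\le C$.
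\end{proof}

\section{A div--curl identity below the duality exponent}\label{s4}

For $N=1$, a \emph{monotone field} is a measurable family of maximal monotone sets $M_x\subset H_x$. For $N\geq2$ it is the family $M_x=\Gamma_x$. In both cases \eqref{B} holds with $M_x$ in place of $\Gamma_x$.

The next proposition replaces the weighted div--curl lemma. The idea is that a Young measure of infinite energy has a heavy tail. Many copies of this tail would produce approximate solutions that violate \eqref{B}.

\begin{proposition}\label{divcurl}
Let $M$ be a monotone field. Let $z_n$ be admissible pairs that converge weakly in $\LL^q$ to $z$ and generate the Young measure $\nu_x$. Then for a.e.\ $x$ in $E=\{x:\supp\nu_x\subset M_x\}$,
\[
\int[k]^p\,d\nu_x(k)<\infty\quad\text{and}\quad\int Q(k-k')\,d\nu_x(k)=Q(z(x)-k')\ \text{ for all }k' .
\]
In particular $z(x)\in M_x$ a.e.\ in $E$.
\end{proposition}

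\begin{proof}
\emph{Step 1: truncation.} Let $\mu_x$ be the translate of $\nu_x$ with mean zero, and let $Y=(0,1)^d$. For a.e.\ $x$ there are $\omega_j\in\cZ(Y)$, bounded in $\LL^q$, whose distributions converge weakly to $\mu_x$. This is the usual localization of Young measures \cite{FM}. Indeed, blow up $z_n-z$ at $x$ and take a diagonal sequence. Write its components as a gradient and as the divergence of a skew potential. The potentials tend to zero strongly by Rellich's theorem, so they can be cut off and mollified.

Fix $q_1\in(m,q)$ and put
\[
\phi_x(\lambda)=\int\min\big\{([\zeta]/\lambda)^{q_1},([\zeta]/\lambda)^{p+1}\big\}\,d\mu_x(\zeta).
\]
Since $\int[\zeta]^q\,d\mu_x<\infty$, dominated convergence gives
\begin{equation}\label{tail}
\Lambda^q\phi_x(\Lambda)\to0\qquad\text{as }\Lambda\to\infty .
\end{equation}

On $\R^d$ write $\omega_j=(\nabla w_j,\sigma_j)=(\nabla w_j,\dv\Psi_j)$, with the skew potential $\Psi_j=\Delta^{-1}\operatorname{curl}\sigma_j$. With the maximal operator $\mathcal M$ put
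\[
h_j=\mathcal M\nabla w_j+(d\,\mathcal M\nabla\Psi_j)^{1/(p-1)}\ge[\omega_j],\qquad O_j^\lambda=\{h_j>\lambda\}.
\]
The sets $O_j^\lambda$ are open and bounded. Split $\omega_j$ at the level $[\omega_j]=\lambda$ and apply the maximal and Calder\'on--Zygmund inequalities to both parts. As $q_1<q$, this gives
\begin{equation}\label{level}
\limsup_{j\to\infty}|O_j^\lambda|\le C\phi_x(\lambda).
\end{equation}
Extend $w_j$ and $\Psi_j$ from the complement of $O_j^\lambda$ as Lipschitz maps \cite{AF}, keeping the second skew. We obtain a pair $\omega_j^\lambda$ with
\[
[\omega_j^\lambda]\le C\lambda,\qquad\omega_j^\lambda=\omega_j\ \text{ a.e.\ outside }O_j^\lambda,\qquad\int_{\R^d}Q(\omega_j^\lambda)=0 .
\]

\emph{Step 2: isolating the tail.} Fix a bounded $F_0$ with $\|F-F_0\|_{q/(p-1)}<\delta_0/2$. Let $z_0\in M_x$ be the pair given by Lemma~\ref{energy} with $e=0$. For $A,\lambda\ge1$ let $E_\lambda$ be the set of $x\in E$ with $[z(x)]+[z_0(x)]\le\lambda$ and
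\begin{equation}\label{heavy}
\int_{\{[\zeta]>\lambda\}}\min\{[\zeta]/\lambda,A\}^p\,d\mu_x>C_*\phi_x(\lambda).
\end{equation}
We shall choose $C_*$, independently of $A$ and $\lambda$, so that
\begin{equation}\label{small}
|E_\lambda|\le C(A)\lambda^{-q}.
\end{equation}
Put $d_x(\zeta)=\min_{k\in M_x}[\zeta-k]$. We have $d_x(0)\le C$, because $M_x\subset\cC$ contains a point with $a+b=0$. Define
\begin{align*}
g_1(x,\zeta)&=(\lambda+[\zeta])^q\,\chi_{\{d_x(\zeta)\ge C_4\lambda\}},\\
g_2(\zeta)&=\min\{[\zeta]/\lambda,A\}^p-C_5(1+[\zeta]/\lambda)^m .
\end{align*}
We claim that for a suitable $C_4$ and any $C_5$ there is $C_*$ with the following property. For $x\in E_\lambda$ and $\tau>0$ there is $\eta\in\cZ(Y)$ with
\begin{equation}\label{eta}
\int_Yg_1(x,\eta(y))\,dy<\tau,\qquad\int_Yg_2(\eta(y))\,dy>0 .
\end{equation}

For $\Lambda>\lambda$ consider $\eta=\omega_j^\Lambda-\omega_j^\lambda$ on $O=O_j^\lambda$. Its potentials are Lipschitz and vanish outside $O$, and $[\eta]\le C\Lambda$. We write $o(1)$ for terms that vanish as first $j\to\infty$ and then $\Lambda\to\infty$. If $C_4$ is large, then $d_x(\eta)<C_4\lambda$ outside the set
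\[
O_j^\Lambda\cup\{y\in Y:d_x(z(x)+\omega_j(y))\ge1\}.
\]
The measure of the second part tends to zero, because $x\in E$. By \eqref{tail} and \eqref{level} we get $\int_Og_1(x,\eta)=o(1)$.

On $O\setminus O_j^\Lambda$ we have $[\eta-\omega_j]\le C\lambda$, and $O\supset\{[\omega_j]>\lambda\}$. So \eqref{tail}--\eqref{heavy} give
\begin{align*}
\int_O(1+[\eta]/\lambda)^m&\le C\phi_x(\lambda)+o(1),\\
\int_O\min\{[\eta]/\lambda,A\}^p&\ge(cC_*-C)\phi_x(\lambda)-o(1).
\end{align*}
Moreover $\liminf_j|O|\ge\mu_x([\zeta]>\lambda)>0$. For large $C_*$, $\Lambda$ and $j$ we therefore have \eqref{eta} with averages over $O$ in place of integrals over $Y$.

These strict inequalities persist under small perturbations in $\LL^q$, because $g_1$ is upper semicontinuous. So we may take $\eta\in\cZ(O)$, and then replace $O$ by a finite union of cubes that contains its support. Filling almost all of $Y$ with finitely many disjoint rescaled copies proves the claim.

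\emph{Step 3: proof of \eqref{small}.} Assume $|E_\lambda|>0$. In \eqref{eta} we may take $\eta$ from a countable dense family. So finitely many $\eta_i$ serve on disjoint sets whose union $E'\subset E_\lambda$ has $|E'|\ge|E_\lambda|/2$. Approximate these sets by disjoint unions of cubes of a fine grid, and place a rescaled copy of the corresponding $\eta_i$ in each cube. By the Riemann--Lebesgue lemma we obtain $\omega\in\cZ(\Omega)$ with
\begin{equation}\label{omega}
\int_B(\lambda+[\omega])^q<\tau|\Omega|,\qquad\int_{E'}g_2(\omega)>0,
\end{equation}
where $E''=\{x\in E':d_x(\omega(x))<C_4\lambda\}$ and $B=(E'\cup\{\omega\ne0\})\setminus E''$. We fix $\tau\le 1$ so small that $\|\omega\chi_B\|<\delta_0/2$.

Let $z'$ be given by Lemma~\ref{energy} for $F_0$ and $M'_x=M_x+\omega\chi_B$. The pair $z'+(0,F-F_0)$ is admissible and within $\delta_0$ of a selection of $M_x$. Hence $\|z'\|\le R_0+\delta_0$.

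On $E''$ choose $\hat z\in M_x$ with $[\hat z-\omega]\le C_4\lambda$. Elsewhere put $\hat z=z_0+\omega$. Then $\hat z\in M'_x$ a.e., so $Q(z'-\hat z)\ge0$ a.e. Since $\int_\Omega Q(z'-z_0-\omega)=0$, it follows that $\int_{E'}Q(z'-z_0-\omega)\le0$. On $E'$ we have $[\hat z-z_0-\omega]\le C\lambda$. Expanding $Q$ therefore gives
\[
\int_{E'}Q(z'-\hat z)\le C\lambda^p\int_{E'}\big(1+[\omega]/\lambda+[z']/\lambda\big)^m .
\]
On $E''\cap\{[z']\le\lambda\}$ we have $Q(z'-\hat z)\ge c[\omega]^p-C\lambda^p$, by \eqref{coer}. The rest of $E'$ has measure at most $C\lambda^{-q}$, and $\int_{\{[z']>\lambda\}}([z']/\lambda)^m\le C\lambda^{-q}$. Thus
\[
\int_{E'}\min\{[\omega]/\lambda,A\}^p\le C_6\int_{E'}(1+[\omega]/\lambda)^m+CA^p\lambda^{-q},
\]
with $C_6$ independent of $C_5$, $A$ and $\lambda$. Take $C_5=C_6+1$. Then \eqref{omega} gives $|E'|\le CA^p\lambda^{-q}$, which proves \eqref{small}.

\emph{Step 4: finite energy.} Let $A=2^n$. By \eqref{small} and the Borel--Cantelli lemma, for a.e.\ $x\in E$ there is $l_0$ such that \eqref{heavy} fails for all $\lambda=2^l$ with $l\ge l_0$. We now argue as in Gehring's lemma. Let $\Theta(t)=\min\{t^p,\Lambda^{p-q}t^q\}$. Uniformly in $\Lambda$,
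\[
\sum_l\Theta(2^l)\min\big\{(t/2^l)^{q_1},(t/2^l)^{p+1}\big\}\le C\Theta(t).
\]
For $t\ge A2^{l_0}$ there are $n$ indices $l\ge l_0$ with $t/A\le2^l<t$, and each has $\Theta(2^l)(t/2^l)^p\ge\Theta(t)$. Multiply the negation of \eqref{heavy} by $\Theta(2^l)$ and sum over $l\ge l_0$. We get
\[
n\int_{\{[\zeta]\ge A2^{l_0}\}}\Theta([\zeta])\,d\mu_x\le CC_*\int\Theta([\zeta])\,d\mu_x<\infty .
\]
For $n\ge2CC_*$ this gives $\int\Theta([\zeta])\,d\mu_x\le2(A2^{l_0})^p$. Letting $\Lambda\to\infty$ we find $\int[\zeta]^p\,d\mu_x<\infty$.

\emph{Step 5: the identity} (compare \cite{Kr}). Now $\Lambda^p\phi_x(\Lambda)\to0$. Let $\psi$ be continuous with $\chi_{[0,1]}\le\psi\le\chi_{[0,2]}$ on $[0,\infty)$. The functions $Q(\omega_j)\psi([\omega_j]/\Lambda)$ and $Q(\omega_j^\Lambda)$ agree outside $O_j^\Lambda$ and are bounded by $C\Lambda^p$. Hence
\[
\Big|\int Q(\zeta)\psi([\zeta]/\Lambda)\,d\mu_x\Big|\le C\Lambda^p\phi_x(\Lambda)\to0 .
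\]
So $\int Q\,d\mu_x=0$, which is the identity. It gives $Q(z(x)-k')\ge0$ for all $k'\in M_x$, and $z(x)\in M_x$ by maximality.
\end{proof}

We can now solve monotone problems, with an energy comparison that remains valid for pairs of infinite energy.

\begin{lemma}\label{solve}
For every monotone field $M$ there is an admissible pair $z$ with $z(x)\in M_x$ a.e. Suppose in addition that $\tilde z$ is admissible, that $\|\tilde z-\hat z\|_s\le1$, and that $Q(\cdot-\hat z(x))$ is bounded below on $M_x$ uniformly in $x$. Then $z$ can be chosen such that
\[
\int_\Omega Q(z-\hat z)\le C(1+\|\tilde z\|)\,\|\tilde z-\hat z\|_s ,
\]
where $C$ does not depend on $M$, $\tilde z$ or $\hat z$.
\end{lemma}

\begin{proof}
For the first assertion take $\tilde z=(0,F)$. Let $\Omega_j=\{[\tilde z]\le j\}$. Lemma~\ref{energy} with $F_0=0$ gives pairs $\omega_j$ with $\omega_j+\tilde z\chi_{\Omega_j}\in M_x$ and $\int_\Omega Q(\omega_j)=0$. The pairs $z_j=\tilde z+\omega_j$ are admissible, and $\|\tilde z\chi_{\Omega\setminus\Omega_j}\|\to0$. Hence $\|z_j\|\le R_0$ for large $j$. A subsequence has a weak limit $z$ and generates a Young measure supported in $M_x$. By Proposition~\ref{divcurl}, $z\in M_x$ a.e.

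Outside $\Omega_j$ we have $Q(\omega_j)\ge-c_1$. With $e=\tilde z-\hat z$ it follows that
\[
\int_{\Omega_j}Q(z_j-\hat z)\le c_1|\Omega\setminus\Omega_j|+\|\omega_j\|_{s'}\|e\|_s+\|e\|_2^2 .
\]
The integrands are bounded below. Lower semicontinuity for Young measures and Proposition~\ref{divcurl} give the estimate.
\end{proof}

With $M_x=\Gamma_x$ this proves Theorem~\ref{T2} for monotone $S$.

\section{A stable hull}\label{s5}

In this section $N=1$ and the point $x$ is fixed and suppressed. Let $\cP$ be the Polish space of continuous maps $T:\R^d\to\R^d$ with graph in $\cC$, with locally uniform convergence. We use two operations on $\cP$.

The first is \emph{mixing}: $(T_1,T_2)\mapsto\varphi T_1+(1-\varphi)T_2$ with $\varphi\in C(\R^d;[0,1])$.

The second replaces $T$ by an average of chords. Its parameters are a unit vector $e$, numbers $s_1<s_2<0<s_3<s_4$ and a bounded open interval $J$. Given $a$, put $\sigma(t)=T(a+te)\cdot e$. Call a level $c$ \emph{crossed} if it lies strictly between $\sigma(s_1)$ and $\sigma(s_2)$, and also strictly between $\sigma(s_3)$ and $\sigma(s_4)$. In that case let $t_-$ and $t_+$ be the smallest solutions of $\sigma(t)=c$ in $[s_1,s_2]$ and $[s_3,s_4]$, and put
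\[
\beta(c)=\frac{t_+T(a+t_-e)-t_-T(a+t_+e)}{t_+-t_-}.
\]
Then $(a,\beta(c))$ lies on a null segment with endpoints on the graph of $T$. If $c$ is not crossed, put $\beta(c)=T(a)$. Define
\[
\cR T(a)=\frac1{|J|}\int_J\beta(c)\,dc .
\]
Call $c$ \emph{regular} if it is neither one of the $\sigma(s_i)$ nor a local extreme value of $\sigma$. All but countably many levels are regular. For regular $c$, the function $\sigma-c$ takes both signs near each of its zeros. So $\beta(c)$, and $t_\pm$ if $c$ is crossed, depend continuously on $(T,a,e,s_i)$ at that point. By dominated convergence $\cR T(a)$ is jointly continuous in $T$, $a$ and the parameters.

Let $\cT$ be the smallest closed subset of $\cP$ that contains $S$ and is stable under both operations. All its members have graphs in $H$. By continuity, $\cT$ is the closure of $\{W_iS\}_{i\ge1}$, where the $W_i:\cP\to\cP$ are the continuous maps obtained by composing the operations with parameters from fixed countable dense sets. Put
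\begin{gather*}
L(a)=\overline{\{T(a):T\in\cT\}},\qquad h(a,v)=\max_{b\in L(a)}b\cdot v=\sup_i\,(W_iS)(a)\cdot v,\\
D=\{a:L(a)\ne\{S(a)\}\},\qquad\rho(a)=\min\{1,\dist(a,\R^d\setminus D)\}.
\end{gather*}
The sets $L(a)$ are compact and convex, $h$ is lower semicontinuous and $D$ is open. We also write $L$ for $\{(a,b):b\in L(a)\}$.

\begin{lemma}\label{chord}
Let $e$ be a unit vector.
\begin{enumerate}
\item[(a)] Both endpoints of the interval $L(a+te)\cdot e$ are nondecreasing in $t$.
\item[(b)] If $a\notin D$, then $Q(k-(a,S(a)))\ge0$ for all $k\in L$.
\item[(c)] Let $z_0,z_1\in L$ with $a_1-a_0\in\R e$ and $b_0\cdot e=b_1\cdot e=c$. If $c$ is interior to both intervals $L(a_i)\cdot e$, then the segment $[z_0,z_1]$ lies in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to show $h(a,e)\ge\sigma(-t)$ for $T\in\cT$ and $t>0$, and to apply this also to $-e$. We may assume $\sigma(-t)>\sigma(0)$. Take $\overline J\subset(\sigma(0),\sigma(-t))$ and $s_1=-t$. Take $s_2,s_3$ close to $0$ and $s_4$ large. By \eqref{line} every $c\in J$ is crossed. So $\cR T(a)\cdot e$ is the midpoint of $J$, which can be arbitrarily close to $\sigma(-t)$.

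(b) For $k=(a',b')$, part (a) gives $S(a)\cdot(a-a')\ge b'\cdot(a-a')$.

(c) We may assume $a_0\ne a_1$. Let $a$ lie strictly between them. Choose $T_i^\pm\in\cT$ with $T_i^\pm(a_i)$ close to $b_i$ and $\pm(T_i^\pm(a_i)\cdot e-c)>0$. Let $[s_1,s_2]$ and $[s_3,s_4]$ correspond to short segments around $a_0$ and $a_1$. By mixing we find $T\in\cT$ that passes from $T_i^-$ to $T_i^+$ along the segment around $a_i$. If $J$ is a short interval around $c$, then $(a,\cR T(a))$ is close to the point of $[z_0,z_1]$ over $a$. Since $L(a)$ is closed, the claim follows.
\end{proof}

The next lemma is the source of strict inequalities. It holds even where the sets $L(a)$ have empty interior.

\begin{lemma}\label{rigid}
Let $a\in D$, $|e|=1$ and $L(a)\cdot e=\{c\}$. Then $h(a+te,e)>c$ for all $t>0$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{chord}(a), the set $I=\{y\in a+\R e:L(y)\cdot e=\{c\}\}$ is a segment of positive length. It is closed, and it is bounded by \eqref{line}.

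Assume first that neither endpoint is in $D$, and let $z_0,z_1$ be the points of $L$ over them. The segment $[z_0,z_1]$ is null. By Lemma~\ref{chord}(b), $Q(k-z)\ge0$ for all $k\in L$ and $z\in[z_0,z_1]$. By Minty's trick the graph of every $T\in\cT$ contains this segment. This contradicts $a\in D$.

So one endpoint is in $D$. We translate it to $0$ and choose $e_1=\pm e$ pointing away from $I$. We show that $I$ continues beyond $0$, which is a contradiction.

Take $T^\pm\in\cT$ such that $T^+(0)-T^-(0)$ is a positive multiple of a unit vector $e_2$. Then $e_2\perp e_1$. Let $\Pi$ be the span of $e_1,e_2$. Put $\eta_{1,2}=\kappa(e_1\pm e_2)$ and $B=\{\tau\eta_1+t\eta_2:|\tau|,|t|<2\}$. For small $\kappa$ we have $(T^+-T^-)\cdot e_2>0$ on $B$, and there are open intervals $J_i$ with $J_i\subset L(y)\cdot\eta_i$ for all $y\in B$.

Let $y\in B$, $\eta=\eta_i$ and $0\ne n\in\Pi$, and suppose that $n\cdot b=\beta$ on $L(y)$. We claim that there are numbers $\alpha,\gamma$ with
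\begin{equation}\label{pencil}
(n-\alpha\tau\eta)\cdot b=\beta+\gamma\tau\quad\text{on }L(y+\tau\eta)\qquad\text{whenever }y+\tau\eta\in B .
\end{equation}
Indeed, for $c'\in J_i$ the planar set
\[
\{(\tau,n\cdot b):\ y+\tau\eta\in B,\ b\in L(y+\tau\eta),\ b\cdot\eta=c'\}
\]
is convex by Lemma~\ref{chord}(c). It projects onto an open interval around $0$, and its section at $0$ is one point. So it lies on a line $n\cdot b=\beta+\ell(c')\tau$. For fixed $\tau\ne0$ the convexity of $L(y+\tau\eta)$ shows that $\ell(c')=\alpha c'+\gamma$ is affine. This proves \eqref{pencil} on a relatively open nonempty part of $L(y+\tau\eta)$, and hence on all of it. Also $n-\alpha\tau\eta\ne0$, since $n$ is not parallel to $\eta$.

Start from $y=0$ and $n=e_1$, and use \eqref{pencil} once in each direction. For every $y\in B$ we obtain a relation
\[
b\cdot e_1=\theta(y)\,b\cdot e_2+\beta(y)\qquad\text{on }L(y).
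\]
Inserting $T^\pm(y)$ shows that $\theta$ and $\beta$ are unique and continuous. Let $g(\tau,t)$ be one of the functions $\theta$ and $\beta-c$, evaluated at $\tau\eta_1+t\eta_2$. By \eqref{pencil}, $g$ is fractional linear without poles in each variable separately. Moreover $g(t,t)=0$ for small $t\le0$.

Write $g(\tau,t)-g(0,t)=\lambda\tau/(1+\mu\tau)$, with $\lambda,\mu$ depending on $t$. The functions $g_\pm(t)=g(\pm1,t)-g(0,t)$ are rational, and
\[
\big(g(\tau,t)-g(0,t)\big)\,\big((1-\tau)g_+-(1+\tau)g_-\big)=-2\tau g_+g_- .
\]
The second factor equals $2\lambda(1+\mu\tau)/(1-\mu^2)$, so it vanishes only where $g_+=0$. If $g_+\equiv0$, then $g(t,t)=g(0,t)$. In either case the continuous function $g(t,t)$ agrees with a rational function outside a finite set. So it vanishes identically. Thus $L(te_1)\cdot e_1$ is the same single value for small $t>0$, and $I$ continues beyond $0$. (If $e_1=-e$, read $-c$ for $c$ in the definition of $g$.)
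\end{proof}

We now push $S$ slightly into the hull, as with the in-approximations of \cite{MS}. Put $T^0=\sum_i2^{-i}W_iS$ and, for $0\le\varepsilon\le\delta\le\frac12$,
\begin{gather*}
S_\varepsilon=S+\varepsilon\frac{T^0-S}{1+|T^0-S|}\in\cT,\qquad\Sigma_\delta=\{(a,S_\varepsilon(a)):a\in\R^d,\ 0\le\varepsilon\le\delta\},\\
\mathfrak g_\delta(a,b)=\min_{|v|=\delta\rho(a)}\big(h(a+v,v)-b\cdot v\big).
\end{gather*}
The function $\mathfrak g_\delta$ is lower semicontinuous and vanishes if $a\notin D$. Furthermore
\begin{equation}\label{gap}
\mathfrak g_\delta(a,S_\varepsilon(a))>0\qquad\text{for }a\in D,\ \varepsilon>0 .
\end{equation}
Indeed, if $L(a)\cdot v$ is one point, use Lemma~\ref{rigid}. Otherwise $S_\varepsilon(a)\cdot v<h(a,v)\le h(a+v,v)$.

For $\gamma>0$ define the relatively open subsets
\[
U^1_{\delta,\gamma}=\{z\in\Sigma_\delta:\mathfrak g_\delta(z)>\gamma\},\qquad U^0_{\delta,\gamma}=U^1_{\delta,\gamma}\cup\{z\in\Sigma_\delta:\rho(a)<\delta\}
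\]
of $\Sigma_\delta$. For $\theta\in\{0,1\}$ we measure how much mass of a laminate must miss $U^\theta_{\delta,\gamma}$:
\[
\pi^\theta_{\delta,\gamma}(z)=\sup_{r>0}\ \inf_\nu\ \nu\big(\{\zeta:\dist(z+\zeta,U^\theta_{\delta,\gamma})\ge r\}\big).
\]
The infimum runs over $\nu\in\cN$ with $\dist(z+\zeta,\Sigma_\delta)<r$ on $\supp\nu$. It is $\infty$ if there is no such $\nu$, and it does not change if $\cN$ is replaced by $\cN_0$.

Translating laminates shows that $\pi^\theta_{\delta,\gamma}$ is lower semicontinuous. Composing them shows that it is null-convex. It is nondecreasing in $\gamma$, it vanishes on $U^\theta_{\delta,\gamma}$, and $\pi^0_{\delta,\gamma}\le\pi^1_{\delta,\gamma}$. Since $\Gamma\subset\Sigma_\delta\subset H$, it is at most $1$ on $H$ and infinite on $\cC\setminus H$.

\begin{lemma}\label{dense}
Let $\cG_\delta$ be the set of $T\in\cT$ such that $\pi^1_{\delta,\gamma}(a,T(a))\to0$ as $\gamma\to0$, locally uniformly in $a\in D$. Then $\cG_\delta$ is dense in $\cT$.
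\end{lemma}

\begin{proof}
By \eqref{gap}, $S_\varepsilon\in\cG_\delta$ for $0<\varepsilon\le\delta$. So the closure of $\cG_\delta$ contains $S$, and it suffices to show that $\cG_\delta$ is stable under the two operations. For mixing this follows from convexity in $b$.

Let $T\in\cG_\delta$, $a_j\to a\in D$ and $\gamma_j\to0$. Let $c$ be regular for $a$, and let $\beta_j(c)$ belong to $a_j$. If $c$ is not crossed, then $\beta_j(c)=T(a_j)$ for large $j$.

If $c$ is crossed, the endpoints of the chords converge to points over $a+t_\pm e$. Both $a+t_\pm e$ lie in $D$. Indeed $\sigma<c$ somewhere near $t_+$, so $\min L(a+t_-e)\cdot e<c=\sigma(t_-)$ by Lemma~\ref{chord}(a). In the same way $\max L(a+t_+e)\cdot e>c$.

In both cases $\pi^1_{\delta,\gamma_j}(a_j,\beta_j(c))\to0$, by null-convexity. Jensen's inequality and dominated convergence give $\cR T\in\cG_\delta$.
\end{proof}

\begin{proposition}\label{correct}
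Let $\hat z\in\Sigma_\delta$, $\gamma>0$ and $\theta\in\{0,1\}$. If $\theta=1$, assume $\mathfrak g_\delta(\hat z)>\gamma$. Then for all small $\gamma'>0$ there is a maximal monotone set $M\subset H$ such that
\begin{equation}\label{key}
\pi^\theta_{\delta/2,\gamma'}(z)+\theta|a-\hat a|\le3\delta+\frac2\gamma\,Q(z-\hat z)\qquad\text{for all }z\in M .
\end{equation}
\end{proposition}

\begin{proof}
The points of $\cC$ that satisfy \eqref{key} form a closed null-convex subset of $H$. By Lemma~\ref{select} it suffices to find, for each $a$, some $b\in L(a)$ with \eqref{key}.

We first treat the points outside a closed ball $B$. If $\theta=0$, then by \eqref{coer} we can take $B$ so large that $Q(z-\hat z)\ge\gamma$ for $z\in\cC$ with $a\notin B$. If $\theta=1$, let $B\subset D$ have centre $\hat a$ and radius $t_0=\delta\rho(\hat a)\in(0,\delta]$. For $a=\hat a+te$ with $|e|=1$ and $t>t_0$, take $b\in L(a)$ with $b\cdot e$ maximal. By Lemma~\ref{chord}(a),
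\[
Q(z-\hat z)\ge\frac t{t_0}\,\mathfrak g_\delta(\hat z)\ge\gamma\max\{1,t\}.
\]
In both cases \eqref{key} holds.

Now let $a_0\in B$. By Lemma~\ref{chord}(a) there is $b_0\in L(a_0)$ with $Q(z_0-\hat z)\ge0$. If $a_0\in D$, choose $T\in\cG_{\delta/2}$ with $T(a_0)$ close to $b_0$. If $a_0\notin D$, then $\theta=0$ and we choose $T=S$. For $a$ in a neighbourhood of $a_0$ and all small $\gamma'$, the point $z=(a,T(a))$ satisfies $Q(z-\hat z)\ge-\gamma\delta/2$ and $\pi^\theta_{\delta/2,\gamma'}(z)\le\delta$. For $a\in B$ this implies \eqref{key}. Finitely many such neighbourhoods cover $B$.
\end{proof}

All these objects are measurable in $x$. Indeed, $x\mapsto S(x,\cdot)\in\cP$ is measurable. As functions of $S$ and their other arguments, $S_\varepsilon$ is continuous, $h$ and $\rho$ are lower semicontinuous, and so $\mathfrak g_\delta$ is Borel. The distances to $\Sigma_\delta$ and $U^\theta_{\delta,\gamma}$ are infima over rational $(a,\varepsilon)$. Hence $\pi^\theta_{\delta,\gamma}$ and the relation $z\in H_x$ are jointly measurable in $(x,z)$.

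\section{Existence of a solution}\label{s6}

\begin{proof}[Proof of Theorem~\ref{T2}]
It remains to treat $N=1$. Put $\Gamma^0_x=\{(a,S(x,a)):a\notin D_x\}$. The set
\[
\{z\in H_x:Q(z-k)\ge0\text{ for all }k\in\Gamma_x^0\}
\]
is closed and null-convex, and it contains $\Gamma_x$ by Lemma~\ref{chord}(b). Apply Lemma~\ref{select}, and then Aumann's theorem in the space of $1$-Lipschitz maps. We obtain a monotone field $M^0$ inside this set. By maximality $\Gamma_x^0\subset M_x^0$.

\emph{Step 1: the iteration.} Let $\delta_n=2^{-n}$ for $n\ge1$. We construct admissible pairs $z_n$ with $z_n(x)\in H_x$, numbers $\gamma_n>0$ and measurable sets $A_{n-1}$ such that
\begin{equation}\label{ind}
\int_\Omega\pi_n(x,z_n)\,dx\le(6|\Omega|+4)\delta_n .
\end{equation}
Here $\pi_n(x,\cdot)$ is the function $\pi^\theta_{\delta_n,\gamma_n}$ for $S(x,\cdot)$ and $\theta=\chi_{A_{n-1}}(x)$. By Lemma~\ref{bound}, $\|z_n\|\le R_0$. We start with $A_0=\emptyset$, $\gamma_1=1$ and a pair $z_1\in M^0_x$ from Lemma~\ref{solve}.

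Suppose $z_n$ is given. Let $r\in(0,\delta_n)$ be fixed below. For each $x$ take the first $\nu_x\in\cN_0$ that is allowed in the definition of $\pi_n(x,z_n(x))$ with this $r$ and gives a value below $\pi_n(x,z_n(x))+\delta_n$. Call an atom $\zeta$ \emph{good} if $z_n(x)+\zeta$ has distance less than $r$ from $U^\theta_{\delta_n,\gamma_n}$. Choose a countable partition $\mathcal F_n$, refining the previous one, on whose cells the following are constant: $\nu_x$, its set of good atoms, and the functions $\chi_{A_j}$ and $\zeta_j$ from the steps $j<n$.

Lemma~\ref{realize} gives $\zeta_n=(\alpha_n,\beta_n)$ and $\omega_n$. The pair $\tilde z_n=z_n+\omega_n$ is admissible, and $\|\tilde z_n\|\le C$ independently of $n$ and $r$. Choose a measurable $\hat z_n(x)\in\Sigma_{\delta_n}$ within distance $r$ of $z_n+\zeta_n$, and in $U^\theta_{\delta_n,\gamma_n}$ whenever $\zeta_n(x)$ is good. Let $N_n$ be the set where $\zeta_n(x)$ is not good. Then
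\begin{equation}\label{err}
\|\tilde z_n-\hat z_n\|_s\le Cr,\qquad|N_n|\le C\delta_n .
\end{equation}
Put $A_n=\{x:\mathfrak g_{\delta_n}(\hat z_n(x))>\gamma_n\}$.

Apply Proposition~\ref{correct} to $\hat z_n(x)$, $\delta_n$, $\gamma_n$ and $\theta=\chi_{A_n}(x)$. By Aumann's theorem we get a monotone field $M$ and a measurable $\gamma'(x)\in\{1,\frac12,\frac13,\dots\}$ with \eqref{key}. In particular $Q(\cdot-\hat z_n(x))$ is bounded below on $M_x$, uniformly in $x$. Lemma~\ref{solve} gives an admissible $z_{n+1}\in M_x$ with $\int_\Omega Q(z_{n+1}-\hat z_n)\le Cr$. The constant does not depend on $r$, so we can fix $r$ with $2Cr\le\gamma_n\delta_n$. Integrating \eqref{key} gives
\begin{equation}\label{step}
\int_\Omega\pi^{\chi_{A_n}(x)}_{\delta_{n+1},\gamma'(x)}(z_{n+1})\,dx+\int_{A_n}|a_{n+1}-\hat a_n|\,dx\le(3|\Omega|+1)\delta_n .
\end{equation}
Choose $\gamma_{n+1}\in(0,1]$ with $|\{\gamma'<\gamma_{n+1}\}|\le\delta_n$. Then \eqref{ind} holds for $n+1$.

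\emph{Step 2: an alternative.} By \eqref{err}, a.e.\ $x$ lies in only finitely many $N_n$. By construction $A_{n-1}\setminus N_n\subset A_n$, and $\rho(\hat a_n)<\delta_n$ outside $A_n\cup N_n$. So for a.e.\ $x$ one of the following holds:
\begin{enumerate}
\item[(i)] $x\in A_n$ for all large $n$;
\item[(ii)] $\rho(\hat a_n(x))\to0$.
\end{enumerate}

We show that $\hat a_n$ converges at a.e.\ point of type (i). Fix $l$ and put $B_n=A_l\cap\dots\cap A_{n-1}$ for $n>l$. Since $\alpha_n$ has mean zero on the cells of $\mathcal F_n$, the partial sums of $\sum_{n>l}\chi_{B_n}\alpha_n$ form a martingale. We have
\[
\chi_{B_{n+1}}a_{n+1}-\chi_{B_n}a_n-\chi_{B_n}\alpha_n=\chi_{B_{n+1}}(a_{n+1}-a_n-\alpha_n)-\chi_{B_n\setminus A_n}(a_n+\alpha_n).
\]
By \eqref{step}, the inclusion $B_n\setminus A_n\subset N_n$ and H\"older's inequality, the right hand side has $L^1$ norm at most $C\delta_n^{1/q'}$. This is summable. So the martingale is bounded in $L^1$ and converges a.e.\ by Doob's theorem. Therefore $a_n$ converges a.e.\ on $\bigcap_{n\ge l}A_n$. By \eqref{step}, so does $\hat a_n$.

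\emph{Step 3: the limit.} A subsequence of $\tilde z_n$ converges weakly to an admissible pair $z$ and generates a Young measure $\nu_x$. We have $\tilde z_n-\hat z_n\to0$ a.e.\ and $|\hat b_n-S(x,\hat a_n)|\le\delta_n$.

At a.e.\ point of type (i), $\tilde z_n(x)$ converges to a point of $\Gamma_x$. Hence $z(x)\in\Gamma_x$.

At a.e.\ point of type (ii), all cluster points of $\tilde z_n(x)$ lie in $\Gamma_x^0$. So $\supp\nu_x\subset\Gamma_x^0\subset M_x^0$. By Proposition~\ref{divcurl} and Lemma~\ref{chord}(b),
\[
Q(z(x)-k')=\int Q(k-k')\,d\nu_x(k)\ge0\qquad\text{for all }k'\in\Gamma_x .
\]
Minty's trick gives $z(x)\in\Gamma_x$. Thus $z=(\nabla u,S(\cdot,\nabla u))$, and $u$ solves \eqref{EQ}.
\end{proof}

To deduce the other existence results, we show in each case that $u\in C_c^\infty$ and \eqref{pert} imply
\begin{equation}\label{full}
\|\nabla u\|_q\le c\|F+G\|_{q/(p-1)}^{1/(p-1)}+c\|g\|_q+c' .
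\end{equation}
Then Theorem~\ref{T2} applies, and by density the solution satisfies \eqref{apri}.

\begin{proof}[Proof of Corollary~\ref{C1}]
Let $t=q/(p-1)$. Solenoidal fields in $L^{p'}$ are dense among those in $L^t$. Indeed, a field in $L^{t'}$ that annihilates the former is $\nabla v$ with $v\in W_0^{1,p}\cap W^{1,t'}=W_0^{1,t'}$, so it annihilates the latter. Hence \eqref{apri} holds for solutions $u\in C_c^\infty$ also if the datum is only in $L^q$.

Now \eqref{pert} can be written as $\dv S(\cdot,\nabla u)=\dv F'$ with
\[
|F'|\le|F+G|+\eta|\nabla u|^{p-1}+C_\eta(1+|g|^{p-1}).
\]
For small $\eta$ we absorb the term with $\nabla u$ and obtain \eqref{full}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We use the following estimate from \cite[Proposition 4.1 and the proof of Theorem 1.2]{BS}. Under \eqref{A1} and \eqref{A2} alone, weak solutions with $f\in L^p$ satisfy \eqref{apri} for $q\in[p-\epsilon,p]$, with $\epsilon=\epsilon(C_1,C_2,d,p,\Omega)$. We may assume $p-\epsilon>m$.

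Let $u$ satisfy \eqref{pert} and put $b=S(\cdot,\nabla u+g)$. Let $\eta=\eta(C_1,C_2,p)$ be small. Where $C_3^{1/p}+|g|<\eta|\nabla u|$, we have $b\cdot\nabla u\ge\frac12C_1|\nabla u|^p$ and $|b|\le2C_2|\nabla u|^{p-1}$. There $b=|\nabla u|^{p-2}A(x)\nabla u$, where $A$ is a multiple of the identity plus a skew matrix, $A\ge\frac12C_1$ and $|A|\le2C_2$. Elsewhere put $A=C_1I$. Then
\[
\dv(|\nabla u|^{p-2}A\nabla u)=\dv F',\qquad|F'|\le|F+G|+C(C_3^{1/p}+|g|)^{p-1}.
\]
The quoted estimate for this operator, with the density argument above, gives \eqref{full}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
Let $k=(K-1)/(K+1)$, so that $2K/(K+1)=1+k$. Suppose $q>1+k$ and let $u$ satisfy \eqref{pert}. Write $S(\cdot,\nabla u+g)-F-G=(\partial_2v,-\partial_1v)$ and $w=u+iv$. The structure condition gives
\[
|\bar\partial w|\le k|\partial w|+\psi,\qquad\psi=C(1+|g|+|F+G|).
\]
Reflect $u$ oddly and $v$ evenly across the sides of the square. This yields a periodic map with the same inequality. By \cite{AIS}, compactly supported $W^{1,q}$ maps with such an inequality satisfy $\|\nabla w\|_q\le C(k,q)\|\psi\|_q$ for $1+k<q<1+1/k$. Cut off outside $n\times n$ periods and let $n\to\infty$. This gives \eqref{full}.

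For $q\le1+k$ we use the example of Meyers \cite{Me}. Assume $0\in\Omega$ and put $K'=q/(2-q)\in(1,K]$. Let $A(x)$ be symmetric, with radial eigenvalue $K'$ and tangential eigenvalue $1/K'$. The function $v=|x|^{1/K'-1}x_1$ solves $\dv(A\nabla v)=0$, and $|\nabla v|^{q'}$ is comparable to $|x|^{-2}$. Cut it off radially, at a fixed radius and at radius $1/n$. The resulting $v_n$ have $\|\nabla v_n\|_{q'}\to\infty$. The inner part of $\dv(A\nabla v_n)$ is a rescaling of a fixed function of mean zero, so $\dv(A\nabla v_n)$ stays bounded in $W^{-1,q'}$. By the closed range theorem, $\dv(A\nabla\cdot):W_0^{1,q}\to W^{-1,q}$ is not onto.
\end{proof}

\section{A system without solution}\label{s7}

\begin{proof}[Proof of Theorem~\ref{T3}]
Further components can be added as uncoupled $p$-Laplace equations, so let $N=2$. We couple two unknowns $u,v$ so that $u$ oscillates if $v\neq0$, while this oscillation switches off the source of $v$.

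Let $s_k(t)=\dist(t,2^{1-k}\mathbb Z)$. Define
\[
\Phi(t,c)=\min\{s_k(t),2c-s_k(t)\}\qquad\text{for }2^{-k-1}\le c\le2^{-k},\ k\ge0 .
\]
Put $\Phi=0$ for $c\le0$ and $\Phi(t,c)=\Phi(t,1)$ for $c\ge1$. The definitions match. The function $\Phi$ is $1$-Lipschitz in $t$ and $2$-Lipschitz in $c$. If $c(t)$ is smooth, the derivative of $\Phi(t,c(t))$ lies in $\{\pm1,\pm1+2c'(t)\}$ for a.e.\ $t$ with $0<c(t)<1$.

Write $x=(x',x_d)$. Let $B_\pm$ be the balls of radius $\frac18$ around $\pm\frac12e_d$. Let $\eta_\pm\ge0$ be smooth and positive exactly in $B_\pm$, and let $\psi\in C_c^\infty(\Omega;[0,1])$ equal $1$ on $B_+$. Put $K=1+2\|\partial_d\psi\|_\infty$. Put $j(c)=c$ for $|c|\le1$ and $j(c)=|c|^{p'-2}c$ otherwise. The function
\[
c\mapsto Kj(c)+\partial_d\psi(x)\Phi(x_1,c)
\]
is strictly increasing. Let $\beta(x,\cdot)$ be its inverse. Finally put
\[
A_0(\xi')=(|\xi'|-2)_+^{p-1}\frac{\xi'}{|\xi'|},\qquad A(\xi)=(1+|\xi|^2)^{\frac{p-2}2}\xi .
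\]
For small $\kappa>0$ consider the system
\begin{align}
\dv'A_0(\nabla'u)+\partial_d\,\beta(x,\partial_du+P)&=0,\qquad P=\kappa\eta_-\frac{|\nabla v|^2}{1+|\nabla v|^2},\label{U}\\
\dv\big(A(\nabla v)-\kappa\eta_+(1-2|\partial_1u|)_+\,e_1\big)&=0 .\label{V}
\end{align}
Its flux is continuous and satisfies \eqref{A1} and \eqref{A2}. Suppose $(u,v)\in W_0^{1,p}$ is a solution.

Testing \eqref{V} with $v$ shows that $\|\nabla v\|_p$ is arbitrarily small if $\kappa$ is small. In the connected set $\Omega\setminus\overline{B_+}$ we have $\dv A(\nabla v)=0$. By classical interior regularity $v$ is real analytic there, and $\|v\|_{C^2(B_-)}\le C$. Hence $\|P\|_{C^1}\le C\kappa$. With $\ell=(1-|x'|^2)^{1/2}$ put
\[
c(x')=\frac1{2K\ell}\int_{-\ell}^\ell P\,dx_d,\qquad\bar u=\int_{-\ell}^{x_d}\big(Kc(x')-P(x',t)\big)\,dt+\psi\,\Phi(x_1,c(x')).
\]
For small $\kappa$ we have $0\le c<1$ and $|\nabla'\bar u|\le1+C\kappa\le2$. Also $\bar u=0$ on $\partial\Omega$. The flux of $\bar u$ in \eqref{U} is $c(x')e_d$, so $\bar u$ solves \eqref{U}. For given $P$ this equation is monotone, and strictly so in $\partial_du$. Hence $u=\bar u$.

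Suppose $v$ is not constant in $\Omega\setminus\overline{B_+}$. Then $P>0$ a.e.\ in $B_-$, so $c(x')>0$ for a.e.\ $|x'|<\frac18$. Therefore $|\partial_1u|\ge1-C\kappa\ge\frac12$ a.e.\ in $B_+$. Now \eqref{V} gives $v=0$, a contradiction.

So $v=0$ outside $B_+$. Then $P=0$ and $u=0$. The field $A(\nabla v)-\kappa\eta_+e_1$ is solenoidal with compact support, so its integral vanishes. Also $\int\nabla v=0$ and $|A(\xi)-\xi|\le CA(\xi)\cdot\xi$. Thus
\[
\kappa\int\eta_+\le\int|A(\nabla v)-\nabla v|\le C\int A(\nabla v)\cdot\nabla v=C\kappa\int\eta_+\partial_1v .
\]
This is impossible when $\|\nabla v\|_p$ is small.
\end{proof}

\end{document}
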